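# FROM KL-ENTROPY TO KL RISK: A CHARACTERIZATION OF ORACLE INEQUALITIES AND MINIMAX RATES IN CONDITIONAL DENSITY ESTIMATION

Claude

*Autonomous unpublished manuscript*

We determine, up to universal constant factors, which bounds on the Kullback–Leibler (KL) risk are achievable in conditional density estimation with an unknown design. The bound may depend on the true density and on the design. We show that achievability is equivalent to a local KL-entropy inequality, and also to a local covering condition. No convexity, boundedness or comparability of the KL and Hellinger divergences is assumed. It follows that one local entropy number determines the minimax risk, at every sample size, for every class whose members agree at some covariate value. We also characterize the rates achievable in ordinary density estimation over an arbitrary dominated model.

**1. Introduction.** This paper asks which bounds on the KL risk can be achieved in density estimation, with or without covariates. Zhang [14], building on Barron and Cover [1], bounded the risk of minimum description length and Bayesian methods by a trade-off between approximation error and KL-entropy. He also showed that localizing the entropy yields parametric rates. Those bounds concern Hellinger-type losses, degenerate as the loss approaches the KL-divergence, and give sufficient conditions only. We show that a suitably localized KL-entropy controls the KL risk itself, and that it is necessary as well as sufficient.

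We begin with notation. Let $\mathcal X$ be a set of covariates and $(\mathcal Y,\mu)$ a $\sigma$-finite measure space. Passing to an equivalent measure, we take $\mu$ to be a probability measure. A conditional density $f$ assigns a $\mu$-density $f(\cdot|x)$ to each $x\in\mathcal X$. We observe independent pairs $(X_i,Y_i)$, where $X_i$ has an unknown distribution $P$, the *design*, and $Y_i$ has density $f(\cdot|X_i)$. An estimator $\hat f$ may output any conditional density. Its risk is
$$r(\hat f;f,P)=\mathbf E\,D\big(f(\cdot|X)\,\|\,\hat f(\cdot|X)\big),\qquad D(p\|q)=\int p\ln\frac pq\,d\mu,$$
where $X\sim P$ is independent of the sample. Ordinary density estimation is the case in which $\mathcal X$ is a single point.

For $x=(x_1,\dots,x_m)$, let $f_x(y)=\prod_i f(y_i|x_i)$ and $\lambda_x=\sum_i\delta_{x_i}$. A *product density* on $\mathcal Y^m$ has the form $g(y)=\prod_i g_i(y_i)$, so that $D(f_x\|g)=\sum_iD(f(\cdot|x_i)\|g_i)$. The letter $C$ denotes a universal constant that may change between statements.

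Section 2 states the main equivalence. Section 3 derives risk bounds from local KL-entropy, and Section 4 derives local covers from risk bounds. Section 5 applies the equivalence to minimax rates and compares the results with earlier work. Section 6 discusses what remains open. Two technical proofs are in the Appendix.

To avoid measurability questions on $\mathcal X$, we take designs to have countable support, and require estimators to be measurable only in the responses. The lower bounds use only finitely supported designs. The upper bounds hold, with the same proof, for any design under which the quantities involved are measurable.

**2. Local entropy and the basic equivalence.** We first specify the risk bounds under study.

DEFINITION 2.1. An *oracle bound* is a function $b(f,\lambda)\in[1,\infty]$ of a conditional density $f$ and a finite, countably supported measure $\lambda$ on $\mathcal X$. It must be nondecreasing in $\lambda$ and satisfy
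$$\mathbf E\,b(f,\lambda_X)\le b(f,mP)\qquad\text{for } X\sim P^m. \tag{1}$$
We write $b(f,x)$ for $b(f,\lambda_x)$. The bound is *attainable at sample size $k\ge0$* if some estimator based on $k$ observations satisfies
$$r(\hat f;f,P)\le\frac{b(f,(k+1)P)}{k+1}\qquad\text{for all } f\text{ and }P.$$

Any infimum of functions $c(f)+\int\ell(f,x)\,\lambda(dx)$, with $c\ge1$ and $\ell\ge0$, is an oracle bound. A minimax bound equals a constant on a class $\mathcal F$ and $\infty$ elsewhere. An adaptive bound lets the constant depend on $f$. An oracle inequality for a possibly misspecified model $\{f_\theta\}$ corresponds to
$$b(f,\lambda)=\inf_\theta\Big[c(\theta)+\int D\big(f(\cdot|x)\|f_\theta(\cdot|x)\big)\,\lambda(dx)\Big].$$

We compare attainability with two conditions that involve no sampling. For a density $w$ with respect to a prior $\pi$, the KL-entropy of [14] is $D(w\,d\pi\|d\pi)=\mathbf E_\pi w\ln w$.

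DEFINITION 2.2. Let $b$ be an oracle bound and $m\ge1$. Each condition below is required for every $x\in\mathcal X^m$ and every product density $q$ on $\mathcal Y^m$.

$(E_m)$ *Local $\varepsilon$-entropy condition.* For every $h\ge1$ there is a set $G$ of at most $e^h$ product densities such that
$$b(f,x)\le h\ \text{ and }\ D(f_x\|q)\le16h\quad\Longrightarrow\quad D(f_x\|g)\le h\ \text{ for some } g\in G.$$

$(K_m)$ *Local KL-entropy condition.* There is a prior $\pi$ on a measurable family of product densities such that, for all $f$,
$$\inf_w\big[\mathbf E_\pi w(g)D(f_x\|g)+D(w\,d\pi\|d\pi)\big]\le\tfrac12D(f_x\|q)+b(f,x). \tag{2}$$

The left side of (2) is the unnormalized Bayesian resolvability of [14]. The localization lies in the freedom to choose a new prior for each reference $q$. The condition says that any reference can be improved by half, at an additional cost $b$.

THEOREM 2.1. *There is a universal constant $C$ such that the following hold for every oracle bound $b$ and every $n\ge1$.*

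(i) *If $b$ is attainable at all sample sizes $k<n$, then $Cb$ satisfies $(E_m)$ for all $m\le n$.*

(ii) *If $b$ satisfies $(E_m)$, then $6b$ satisfies $(K_m)$.*

(iii) *If $b$ satisfies $(K_m)$ for all $m\le n$, then $13b$ is attainable at all sample sizes $k<n$.*

PROOF. Parts (iii) and (i) follow from Theorems 3.1 and 4.1. For (ii), let $G_j$ be the set given by $(E_m)$ for $h_j=2^j$, $j\ge0$. Give each element of $G_j$ prior mass $2^{-j-1}e^{-h_j}$, and place any remaining mass arbitrarily.

Fix $f$ for which the right side of (2) is finite. Take the least $j$ with $h_j\ge\max\{b(f,x),D(f_x\|q)/16\}$. Concentrate $w$ on an element of $G_j$ with $D(f_x\|g)\le h_j$. The left side of (2) is then at most
$$2h_j+(j+1)\ln2\le3h_j\le6b(f,x)+\tfrac38D(f_x\|q).\qquad\square$$

REMARK 2.1. The three properties are therefore equivalent up to constant factors in $b$. The proof of (ii) uses a countable prior and a point mass $w$. Thus the two-part index of resolvability of [1], localized in the same way, is a fourth equivalent measure.

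**3. From local KL-entropy to risk bounds.** Classical local entropy arguments [4, 10] refine an estimate by means of the triangle inequality, which the KL-divergence lacks. We use a recursion for Bayes risks instead.

Fix $x\in\mathcal X^N$ and a finitely supported prior $\nu$ on conditional densities. Draw $f\sim\nu$, then $Y\sim f_x$, and independently a uniform permutation $\sigma$ of $\{1,\dots,N\}$. Put $Y'_j=Y_{\sigma(j)}$ and $\mathcal H_k=(\sigma,Y'_1,\dots,Y'_k)$. For $0\le k<N$ define the conditional mutual information
$$\iota_k=I(f;Y'_{k+1}\mid\mathcal H_k).$$
This is the Bayes KL risk for predicting the next response, and it is finite because $\nu$ has finite support. By symmetry, $I(f;Y'_j\mid\mathcal H_k)=\iota_k$ for every $j>k$. Additional data cannot increase a Bayes risk, so $\iota_k$ is nonincreasing in $k$.

LEMMA 3.1. *Suppose that $b$ satisfies $(K_m)$ and $\beta=\mathbf E_\nu b(f,x)<\infty$. If $k+m\le N$, then*
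$$\iota_{k+m-1}\le\tfrac12\iota_k+\frac\beta m.$$

PROOF. Fix a value of $\mathcal H_k$, with posterior $\nu'$, and let $x'=(x_{\sigma(k+1)},\dots,x_{\sigma(k+m)})$. Let $q$ be the product of the $m$ marginals of $\mathbf E_{\nu'}f_{x'}$. Take the prior $\pi$ that $(K_m)$ provides for $x'$ and $q$, and put $M=\mathbf E_\pi g$.

The duality inequality $\mathbf E_\pi wu\le D(w\,d\pi\|d\pi)+\ln\mathbf E_\pi e^u$ ([14], Proposition 2.1) gives
$$\ln\frac{f_{x'}(y)}{M(y)}\le\mathbf E_\pi w(g)\ln\frac{f_{x'}(y)}{g(y)}+D(w\,d\pi\|d\pi).$$
Integrating against $f_{x'}$ shows that $D(f_{x'}\|M)$ is at most the left side of (2). Mutual information is the minimum of $\mathbf E_{\nu'}D(f_{x'}\|M')$ over all densities $M'$. Also, $b(f,x')\le b(f,x)$. Hence, under $\nu'$,
$$I(f;Y'_{k+1},\dots,Y'_{k+m})\le\tfrac12\mathbf E_{\nu'}D(f_{x'}\|q)+\mathbf E_{\nu'}b(f,x).$$

Neither side involves $\pi$, so no measurable selection is needed to average over $\mathcal H_k$. By the chain rule, the left side averages to $\iota_k+\dots+\iota_{k+m-1}\ge m\,\iota_{k+m-1}$. The right side averages to $m\iota_k/2+\beta$. $\square$

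The next lemma turns Bayes bounds on finite designs into a single estimator. It combines a minimax argument with the leave-one-out method of [7], and is proved in the Appendix.

LEMMA 3.2. *Let $v(f,x)\in[0,\infty]$ be defined for $x\in\mathcal X^N$. Suppose that $N\iota_{N-1}\le\mathbf E_\nu v(f,x)$ for every $x$ and every finitely supported $\nu$. Then some estimator based on $N-1$ observations satisfies, for all $f$ and $P$,*
$$N\,r(\hat f;f,P)\le1+\mathbf E\,v(f,X),\qquad X\sim P^N.$$

THEOREM 3.1. *If $b$ satisfies $(K_m)$ for all $m\le N$, then $13b$ is attainable at sample size $N-1$.*

PROOF. Fix $x$ and $\nu$ with $\beta<\infty$, and let $T=\max_{K<N}(K+1)\iota_K<\infty$. Given $K<N$, define $k$ and $m$ by
$$k+1=\lceil3(K+1)/4\rceil,\qquad m=K-k+1.$$
Then $0\le k\le K$ and $m>(K+1)/4$. Lemma 3.1 gives
$$(K+1)\iota_K\le\tfrac23(k+1)\iota_k+4\beta. \tag{3}$$
Thus $T\le\frac23T+4\beta$, so $T\le12\beta$. Apply Lemma 3.2 with $v=12b$, and use (1) and $b\ge1$. $\square$

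REMARK 3.1. Bounding a mixture by its resolvability and applying the chain rule is the method of Yang and Barron [13]. With one global prior, it loses a factor $\ln n$ in parametric problems. Here the prior is renewed around the current predictor, and the factor $1/2$ in (2) prevents the costs of successive stages from accumulating.

**4. From risk bounds to local $\varepsilon$-entropy.** The usual lower bounds start from a packing. Without a triangle inequality, a large KL covering number need not supply one. We therefore construct a cover directly from an estimator.

We use the following consequence of data processing. For probability measures $Q,Q'$ and an event $S$,
$$Q(S)\ln\frac1{Q'(S)}\le D(Q\|Q')+\ln2. \tag{4}$$

Running an estimator on data drawn from the reference gives a random center that is close to each target with some probability. The next lemma, proved in the Appendix, replaces that random center by a finite cover.

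LEMMA 4.1. *There is a universal integer $C_0\ge1$ with the following property. Let $q$ be a density and $\mathcal P$ a set of densities. Let $\{g_\omega\}$ be a jointly measurable family of densities, with $\omega$ distributed according to $W$. Suppose that $\Delta>0$, $H\ge1$, and every $p\in\mathcal P$ satisfies*
$$D(p\|q)\le\Delta,\qquad W\{\omega:D(p\|g_\omega)\le\Delta/100\}\ge e^{-H}.$$
*Then there is a set of at most $e^{C_0H}$ densities such that every $p\in\mathcal P$ has $D(p\|g)\le\Delta/16$ for some member $g$.*

THEOREM 4.1. *Let $A=64C_0$. If $b$ is attainable at sample size $k=\lfloor m/A\rfloor$, then $13Ab$ satisfies $(E_m)$.*

PROOF. Fix $x$, $q$ and $h$, and let
$$S=\{f:13A\,b(f,x)\le h,\ D(f_x\|q)\le16h\}.$$
We may assume that $S$ is nonempty, so $h\ge13A$. On $\mathcal Z=\{1,\dots,m\}\times\mathcal Y$, define
$$p_f(i,y)=f(y|x_i)/m,\qquad\tilde q(i,y)=q_i(y)/m.$$
For $f\in S$ we have $D(p_f\|\tilde q)\le\Delta$, where $\Delta=16h/m$.

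A point $\omega\in\mathcal Z^k$ specifies a sample of size $k$. Let $\hat f_\omega$ be the estimate computed from it, and put $g_\omega(i,y)=\hat f_\omega(y|x_i)/m$. Under $p_f^k$, the sample has design $P=\lambda_x/m$. Since $m/A\le k+1\le m$, monotonicity of $b$ gives
$$\mathbf E\,D(p_f\|g_\omega)\le\frac{b(f,x)}{k+1}\le\frac h{13m}\le\frac\Delta{200}.$$
The event $\{D(p_f\|g_\omega)\le\Delta/100\}$ therefore has $p_f^k$-probability at least $1/2$.

Let $W=\tilde q^{\,k}$. Because $D(p_f^k\|W)\le k\Delta\le16h/A$, inequality (4) shows that this event has $W$-probability at least $e^{-H}$, where $H=32h/A+2$. Lemma 4.1 gives a cover of $\{p_f:f\in S\}$ of radius $h/m$, with log-cardinality at most
$$C_0H=h/2+2C_0\le h.$$

For each center $g$, form the product of its conditional densities $g(\cdot|i)$. By the chain rule, the divergence from $f_x$ to this product is at most $mD(p_f\|g)$. These products form the required set $G$. $\square$

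REMARK 4.1. The proof uses an estimator only for the design $\lambda_x/m$, and that estimator may know the design. Thus, if $b$ can be attained at all $k<n$ separately for each known design, then $Cb$ can be attained without knowing the design.

REMARK 4.2. Beimel, Nissim and Stemmer [2] obtain a random cover by running a private learner on surrogate data. Jeon, Zhu and Van Roy [8] relate the cumulative Bayes risk under a given prior to a rate-distortion function. The proof of Lemma 4.1 uses the doubly exponential reliability of random codebooks, an idea familiar from soft covering [6].

**5. Minimax rates.** For a class $\mathcal F$ of conditional densities, let
$$R_k=\inf_{\hat f}\ \sup_{f\in\mathcal F,\,P}\ r(\hat f;f,P),$$
where $\hat f$ uses $k$ observations. Let $b_H$ equal $H$ on $\mathcal F$ and $\infty$ elsewhere.

DEFINITION 5.1. Let $d(m)$ be the infimum of all $H\ge1$ for which $b_H$ satisfies $(E_m)$. The *local entropy number* of $\mathcal F$ is $d_n=\max_{m\le n}d(m)$.

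Thus, for $h>d_n$ and on any design of at most $n$ points, the part of $\mathcal F$ in a KL-ball of radius $16h$ can be covered by $e^h$ balls of radius $h$. The number $d_n$ is the least threshold, not below one, with this property.

5.1. *Conditional density estimation.* Call $x_0$ a *null covariate* if all members of $\mathcal F$ have the same density at $x_0$. The origin is such a point in a generalized linear model without intercept.

THEOREM 5.1. *For every class $\mathcal F$ and every $n\ge1$,*
$$C^{-1}d_n\le1+\max_{k<n}\,(k+1)R_k\le Cd_n.$$
*If $\mathcal F$ has a null covariate, then*
$$C^{-1}\frac{d_n}n\le R_{n-1}+\frac1n\le C\frac{d_n}n. \tag{5}$$
*Infinite values are allowed in both statements.*

PROOF. Let $B=1+\max_{k<n}(k+1)R_k$. If $B<\infty$, then $b_B$ is attainable at every $k<n$, and Theorem 2.1(i) gives $d_n\le CB$. If $d_n<\infty$, applying parts (ii) and (iii) to $b_{2d_n}$ gives $(k+1)R_k\le156d_n$ for $k<n$.

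For (5), it suffices to prove that
$$(k+1)R_k\le4nR_{n-1}\qquad(k<n).$$
Put $t=(k+1)/(2n)$. Toss $n-1$ coins with success probability $t$, conditioned on having at most $k$ successes. By Markov's inequality, the conditioning event has probability at least $1/2$. Given $k$ observations with design $P$, fill the successful positions with these observations. Fill the remaining positions with simulated observations at $x_0$.

The result is a sample with design $P'=tP+(1-t)\delta_{x_0}$, conditioned on that event. Apply an estimator for $n-1$ observations, and average its output over the auxiliary randomness. The loss under $P'$ is at least $t$ times the loss under $P$, and the loss is convex in the estimate. Hence $R_k\le(2/t)R_{n-1}$. $\square$

The closest earlier result is due to Bilodeau, Foster and Roy [3]. They assume uniformly bounded densities and a finite reference measure. For classes whose empirical Hellinger entropy has parametric or polynomial growth, they determine the minimax KL risk up to logarithmic factors. Theorem 5.1 needs no bound on the densities and no growth condition, and its constants are independent of the class.

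5.2. *Two examples.* Let $\mathcal X=\{0,1,2,\dots\}$ and $\theta\ge1$. In both examples, $0$ is a null covariate.

First consider a change point. For arbitrary densities $p_0\ne p_1$, let $f_\theta(\cdot|x)=p_0$ if $x<\theta$, and $p_1$ otherwise. Put $\bar p=(p_0+p_1)/2$ and
$$J=D(p_0\|\bar p)+D(p_1\|\bar p)=\min_g\,[D(p_0\|g)+D(p_1\|g)].$$
On a sorted design, each member is determined by the number $t$ of coordinates receiving $p_0$. If $t_1<t_2$ both lie in a ball of radius $16h$, then $(t_2-t_1)J\le32h$.

Let $L=\lfloor h/J\rfloor$. Consider the center that uses $p_0$ on the first $t$ coordinates, $\bar p$ on the next $L$, and $p_1$ on the rest. It is within $h$ of the members $t,\dots,t+L$. Since $t_2-t_1<32(L+1)$, thirty-two centers suffice. Thus $d_n\le4$ and $R_{n-1}\le C/n$, even when $p_0$ and $p_1$ are mutually singular.

Next let the response be the deterministic label $\mathbf 1\{x=\theta\}$. A design of at most $n$ points has at most $n+1$ label patterns, so $d_n\le\ln(n+1)$ for $n\ge2$. On the design $(1,\dots,n)$, the $n$ patterns with a single one lie within $\ln n+1$ of the product of Bernoulli$(1/n)$ distributions. A ball of radius $h$ contains at most $e^h$ patterns, so $(E_n)$ fails at $h=(\ln n)/3$ for large $n$. Therefore $R_n\asymp(\ln n)/n$.

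With deterministic labels, both classes have empirical Hellinger entropy of order $\ln(1/\varepsilon)$. That entropy therefore cannot determine the logarithmic factor. Moreover, in the second class, consider predicting zero except where a one has been observed. This rule errs with probability $P(\theta)(1-P(\theta))^n\le1/(n+1)$, so the minimax squared Hellinger risk is $O(1/n)$. The class thus separates the two risks by a logarithm, as asked for in [3].

5.3. *Ordinary density estimation.* Let $\mathcal X$ be a single point. Write $N(\mathcal S,\rho)$ for the least number of balls $B(g,\rho)=\{p:D(p\|g)\le\rho\}$ that cover $\mathcal S$, with arbitrary densities as centers. Define
$$\mathcal E(\rho)=\sup_q\ln N\big(\mathcal F\cap B(q,16\rho),\rho\big),\qquad\rho_n=\sup\{\rho>0:\mathcal E(\rho)>n\rho\},$$
where $\sup\varnothing=0$. By convexity, replacing every factor of a product density by the average of its factors does not increase its divergence from $p^m$. It follows that $d(m)=\max(1,m\rho_m)$.

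The next result also covers models with $R_0=\infty$, such as unbounded location families.

THEOREM 5.2. *Let $\mathcal F$ be any set of densities. Suppose that $n\delta_n$ is nondecreasing and at least one. Then $R_{n-1}=O(\delta_n)$ if and only if $\rho_n=O(\delta_n)$ and $R_k<\infty$ for some $k$.*

PROOF. Suppose that $R_{n-1}=O(\delta_n)$. With $k=\lfloor m/A\rfloor$, Theorem 4.1 gives
$$d(m)\le C\big(1+(k+1)R_k\big)=O\big((k+1)\delta_{k+1}\big)=O(m\delta_m).$$

Conversely, suppose that $R_{k_0}<\infty$ and $d(m)<cm\delta_m$ for $m\ge m_0$. By Theorem 2.1(ii), the bound $b_H$ with $H=6cN\delta_N$ satisfies $(K_m)$ for $m_0\le m\le N$. Choose $K_0>k_0$ so that the indices in (3) satisfy $k\ge k_0$ and $m\ge m_0$ whenever $K\ge K_0$.

For a finitely supported prior on $\mathcal F$, let $T=\max_{k_0\le K<N}(K+1)\iota_K$. Terms with $K<K_0$ are at most $K_0R_{k_0}$, because Bayes risk is at most minimax risk. By (3), the other terms are at most $\frac23T+4H$. Thus $T\le\max(K_0R_{k_0},12H)$, and Lemma 3.2 gives $R_{N-1}=O(\delta_N)$. $\square$

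Solving the inequality $\mathcal E(\rho)\le n\rho$ gives the following special case.

COROLLARY 5.1. *Let $a\ge0$, and suppose that $R_k<\infty$ for some $k$. Then $R_n=O(n^{-1/(1+a)})$ if and only if $\mathcal E(\rho)\le c(\rho^{-a}+\rho)$ for some $c$ and all $\rho>0$.*

PROOF. The entropy bound implies $\rho_n=O(n^{-1/(1+a)})$. Conversely, suppose that $\rho_n<c'n^{-1/(1+a)}$ for $n\ge n_0$. Given $\rho$, take $n=\max\{n_0,\lceil(c'/\rho)^{1+a}\rceil\}$. Then $\rho>\rho_n$, so $\mathcal E(\rho)\le n\rho=O(\rho^{-a}+\rho)$. Apply Theorem 5.2. $\square$

The case $a=0$ identifies exactly the models with parametric KL risk. This is the question that motivates localization in Section 4.2 of [14].

The general entropy bounds of [13] match when the KL covering entropy is comparable to a metric packing entropy and a richness condition holds. Jia, Polyanskiy and Wu [9] obtain a local entropy formula for Gaussian mixtures by proving that KL and squared Hellinger distance are comparable there. Shrotriya and Neykov [12] treat bounded convex classes. Compton et al. [5] dispense with likelihood ratio bounds for finite dictionaries and their mixtures. Theorem 5.2 places no such restriction on the model.

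5.4. *Limits of the characterization.* The maximum over $k$ in Theorem 5.1 cannot be dropped in general. On $\{0,\dots,M\}$, compare the point masses $\{\delta_\theta\}$ with the mixtures $\{(\delta_0+\delta_\theta)/2\}$, where $1\le\theta\le M$. Their KL covering numbers agree after rescaling the radius by two. For $k\ge1$, however, the first model has $R_k=0$ and the second has $R_k=2^{-k-1}\ln M$.

References and centers must also be allowed outside the model. In the second example of Section 5.2, distinct patterns are at infinite divergence, so references inside the model would miss the factor $\ln n$. For centers, take the uniform distributions on halves of a set of $2M$ points, as in Section 4.4 of [14]. Their minimax risk is at most $\ln2$, yet a cover by members of the model needs $\binom{2M}M$ centers at any finite radius.

**6. Discussion.** Under KL loss, local $\varepsilon$-entropy, local KL-entropy and attainable risk measure the same complexity. The equivalence holds for minimax bounds, adaptive bounds and oracle inequalities under misspecification. The choice of loss matters. An infinite family of mutually singular densities has infinite Hellinger entropy, yet one observation identifies the truth. For total variation loss, Lechner and Ben-David [11] prove that broad classes of dimensions fail to characterize learnability.

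The results concern expected risk and lose constant factors. They do not characterize high-probability bounds, or oracle inequalities with leading constant one. The estimator is obtained by a minimax argument and may lie outside the model, and we make no claim about its computational cost.

## APPENDIX

For $s,t\ge0$, let $\psi(s,t)=s\ln(s/t)-s+t$, with the usual boundary values. We extend $D$ to nonnegative integrable functions by $D(p\|g)=\int\psi(p,g)$. If $p$ is a density and $c=\int g>0$, then
$$D(p\|g)=D(p\|g/c)+c-1-\ln c.$$
Normalizing $g$ therefore cannot increase the divergence. We also use the Hellinger distance, given by $\mathsf h^2(p,g)=\int(\sqrt p-\sqrt g)^2\le D(p\|g)$. Its square is convex in each argument.

**A.1. Proof of Lemma 3.2.** Fix $x$, and write $y_{-i}$ for $y$ with its $i$th coordinate omitted. By symmetry,
$$N\iota_{N-1}=\sum_iI(f;Y_i\mid Y_{-i}).$$
Let $\mathcal A$ consist of all nonnegative $a=(a_1,\dots,a_N)\in L^2(\mu^N)^N$ such that $\int a_i^2\,\mu(dy_i)\le1$ for each $i$ and almost every $y_{-i}$. This set is bounded, convex and norm closed, hence weakly compact. Define
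$$L_f(a)=\sum_i\int\psi\big(f(y_i|x_i),a_i(y)^2\big)\prod_{j\ne i}f(y_j|x_j)\,\mu^N(dy).$$
The function $t\mapsto\psi(s,t^2)$ is convex and nonnegative. By Fatou's lemma, $L_f$ is lower semicontinuous in norm, and by convexity it is weakly lower semicontinuous.

We claim that some $a\in\mathcal A$ satisfies $L_f(a)\le v(f,x)+1$ for all $f$. By compactness, it suffices to consider a finite set $F$ on which $v(\cdot,x)$ is finite. Let $U\subset\mathbb R^F$ consist of the vectors that dominate $(L_f(a))_{f\in F}$ for some $a\in\mathcal A$. It is convex and upward closed.

If $v+1\notin U$, separation gives a probability vector $\nu$ with $\nu\cdot u\ge\nu\cdot v+1$ for all $u\in U$. Let $\nu_\epsilon$ be the mixture of $\nu$ with the uniform prior on $F$, the latter having weight $\epsilon$. Take $a_i^2$ to be the predictive density of $Y_i$ given $Y_{-i}$ under $\nu_\epsilon$. The resulting risk vector $u$ is finite and, by hypothesis,
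$$(1-\epsilon)\,\nu\cdot u\le\nu_\epsilon\cdot u\le\nu_\epsilon\cdot v.$$
For small $\epsilon$ this is a contradiction, which proves the claim.

Normalize $a_i^2$ in $y_i$, choosing an arbitrary density where its integral vanishes. We obtain predictors $g_i^x(\cdot|y_{-i})$ with
$$\sum_i\mathbf E_f\,D\big(f(\cdot|x_i)\,\|\,g_i^x(\cdot|Y_{-i})\big)\le v(f,x)+1.$$

Given $N-1$ observations and a test covariate, list the $N$ covariates in any of the $N!$ orders. Apply the predictor belonging to that list and to the position of the test covariate. Let $\hat f$ be the average of these $N!$ predictions. Convexity and exchangeability give $N\,r(\hat f;f,P)\le\mathbf E\,v(f,X)+1$. $\square$

**A.2. Proof of Lemma 4.1.** Assume that $\mathcal P$ is nonempty. Put $G_p=\{\omega:D(p\|g_\omega)\le\Delta/100\}$ and $\bar g=\int g_\omega\,dW$. The function $\bar g$ dominates $e^{-H}$ times the average of $g_\omega$ over $G_p$, so
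$$D(p\|\bar g)\le H+\Delta/100.$$
If $\Delta\ge100H$, this one center suffices. Assume from now on that $\Delta<100H$.

*Step 1: Clipping the centers.* Every $\omega\in G_p$ satisfies $\mathsf h^2(g_\omega,q)\le4\Delta$. Condition $W$ on this inequality, which can only increase each $W(G_p)$, and redefine $\bar g$ accordingly. Let $s=(q+\bar g)/2$. Then $\mathsf h^2(s,q)\le2\Delta$, and the triangle inequality gives
$$\mathsf h^2(p,s)\le6\Delta,\qquad\mathsf h^2(g_\omega,s)\le12\Delta. \tag{6}$$
Also, $D(p\|s)\le\Delta+\ln2<\infty$.

Set $B=H+9$, and let $g^*_\omega$ be $g_\omega$ clipped pointwise to $[e^{-B}s,e^Bs]$. The function $\psi(p,\cdot)$ decreases on $[0,p]$, increases thereafter, and has derivative at most one. Considering the two directions of clipping separately gives
$$\psi(p,g^*_\omega)\le\psi(p,g_\omega)+e^{-B}s\,\mathbf 1\{p<e^{-B}s\}+\frac{p\,g_\omega}{e^Bs}\,\mathbf 1\{p>e^Bs\}.$$
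The average of $g_\omega$ over $G_p$ is at most $2e^Hs$. On both indicated sets, $\max(p,s)\le2(\sqrt p-\sqrt s)^2$. By (6), the average of $D(p\|g^*_\omega)$ over $G_p$ is therefore at most
$$\Delta/100+24e^{-9}\Delta\le0.015\,\Delta.$$
By Markov's inequality, the set $G_p^*=\{\omega:D(p\|g_\omega^*)\le0.03\,\Delta\}$ has $W(G_p^*)\ge e^{-H}/2$.

*Step 2: Evaluating the centers from a sample.* Let $\phi_\omega=\ln(g^*_\omega/s)$, with value zero where $s=0$. Then $|\phi_\omega|\le B$. For a sample $z=(z_1,\dots,z_t)$, define
$$\ell_z(\omega)=\int(g^*_\omega-s)-\frac1t\sum_{i=1}^t\phi_\omega(z_i).$$
Under $p^t$, its expectation is $D(p\|g^*_\omega)-D(p\|s)$.

For $|u|\le B$ we have $|u|\le(B+2)|e^{u/2}-1|$. Moreover, $p\le2s+2(\sqrt p-\sqrt s)^2$, and clipping does not increase $\mathsf h(g_\omega,s)$. Hence (6) implies
$$\int p\,\phi_\omega^2\le24(B+2)^2\Delta+12B^2\Delta.$$
Call $\omega$ *accurate* for $z$ if $\ell_z(\omega)$ is within $\Delta/100$ of its expectation. By Bernstein's inequality, each $\omega$ is inaccurate with probability at most $2\exp(-ct\Delta/B^2)$, for a universal $c>0$.

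Let $N=\lfloor e^{C_0H}\rfloor$ and $t=\lceil B^2\ln(16N)/(c\Delta)\rceil$. The last probability is then at most $1/(8N)$. Put $\alpha=e^{-H}/4$. Since $H\ge1$ and $\Delta<100H$, a sufficiently large universal $C_0$ ensures that
$$t\Delta+\ln2\le c^{-1}B^2\ln(16N)+100H+\ln2\le\alpha N/4. \tag{7}$$

*Step 3: Choosing one cover for all $p$.* Define
$$\tau(z)=\inf\{u:W(\ell_z\le u)\ge\alpha\},$$
so that $W(\ell_z\le\tau(z))\ge\alpha$. Draw $\omega_1,\dots,\omega_N$ independently from $W$, and let
$$M=\{z:\min_j\ell_z(\omega_j)>\tau(z)\}.$$
Each $z$ belongs to $M$ with probability at most $e^{-\alpha N}$. By Fubini's theorem, we can fix the $\omega_j$ so that $q^t(M)\le e^{-\alpha N}$. This choice does not depend on $p$.

Now fix $p\in\mathcal P$ and draw $z\sim p^t$. By (4) and (7), $z\in M$ with probability at most $1/4$. Some $\omega_j$ is inaccurate with probability at most $1/8$. By Markov's inequality, more than half of the $W$-mass of $G_p^*$ is inaccurate with probability at most $1/4$. Hence some $z$ avoids all three events.

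For that $z$, the accurate part of $G_p^*$ has mass at least $\alpha$, so
$$\tau(z)\le0.04\,\Delta-D(p\|s).$$
Since $z\notin M$, some $j$ has $\ell_z(\omega_j)\le\tau(z)$. This $\omega_j$ is accurate, and therefore
$$D(p\|g^*_{\omega_j})\le0.05\,\Delta\le\Delta/16.$$
Normalizing the $N$ functions $g^*_{\omega_j}$ gives the required cover. $\square$

## REFERENCES

[1] BARRON, A. and COVER, T. (1991). Minimum complexity density estimation. *IEEE Trans. Inform. Theory* **37** 1034–1054.

[2] BEIMEL, A., NISSIM, K. and STEMMER, U. (2013). Characterizing the sample complexity of private learners. In *Proc. Innovations in Theoretical Computer Science*.

[3] BILODEAU, B., FOSTER, D. J. and ROY, D. M. (2023). Minimax rates for conditional density estimation via empirical entropy. *Ann. Statist.* **51** 762–790.

[4] BIRGÉ, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

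[5] COMPTON, S., LUGOSI, G., MOURTADA, J., QIAN, J. and ZHIVOTOVSKIY, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.

[6] CUFF, P. (2016). Soft covering with high probability. In *Proc. IEEE International Symposium on Information Theory*.

[7] HAUSSLER, D., LITTLESTONE, N. and WARMUTH, M. K. (1994). Predicting {0,1}-functions on randomly drawn points. *Inform. and Comput.* **115** 248–292.

[8] JEON, H. J., ZHU, Y. and VAN ROY, B. (2022). An information-theoretic framework for supervised learning. arXiv:2203.00246.

[9] JIA, Z., POLYANSKIY, Y. and WU, Y. (2023). Entropic characterization of optimal rates for learning Gaussian mixtures. In *Proc. Conference on Learning Theory*. arXiv:2306.12308.

[10] LE CAM, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1** 38–53.

[11] LECHNER, T. and BEN-DAVID, S. (2024). Inherent limitations of dimensions for characterizing learnability of distribution classes. In *Proc. Conference on Learning Theory*.

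[12] SHROTRIYA, S. and NEYKOV, M. (2022). Revisiting Le Cam's equation: Exact minimax rates over convex density classes. arXiv preprint.

[13] YANG, Y. and BARRON, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27** 1564–1599.

[14] ZHANG, T. (2006). From $\varepsilon$-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *Ann. Statist.* **34** 2180–2210.
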